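\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb,mathrsfs,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\Af}{\mathbb{A}_f}
\newcommand{\Zb}{\breve{\Z}_p}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\Shi}{\mathcal{S}}
\newcommand{\FS}{\mathscr{S}}
\newcommand{\Fl}{\mathcal{F}l}
\newcommand{\bA}{\mathbf{A}}
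\newcommand{\bB}{\mathbf{B}}
\newcommand{\Igs}{\mathrm{Igs}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Sht}{\mathrm{Sht}_{\G,\mu^{-1}}}
\newcommand{\Min}{\mathrm{MinSht}}
\newcommand{\BT}{\mathrm{BT}}
\newcommand{\Ab}{\mathrm{Ab}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\spe}{\operatorname{sp}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Spa}{\operatorname{Spa}}
\newcommand{\Spd}{\operatorname{Spd}}
\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\Spec}{\operatorname{Spec}}

\title[The fiber product formula for PEL Shimura varieties]{A short proof of the fiber product formula for PEL-type Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a PEL Shimura variety of type AC that is unramified at $p$. Zhang proved that its good reduction locus, its integral model and, when the boundary has codimension at least two, its minimal compactification are pulled back from Igusa stacks over $\Bun_G$. We give a shorter proof of the whole theorem. The first two cases follow from Serre--Tate theory and one gluing of vector bundles. For the minimal compactification we use no Igusa varieties, Newton strata or boundary charts. Instead we prove a Hartogs principle for $\CO^+/p$ on any normal affinoid, by a short form of an argument of Heitmann. We verify its hypothesis by moving points of bad reduction to the boundary with Hecke operators away from $p$.
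\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction: Zhang's fiber product theorem}

By work of Rapoport--Zink \cite{RZ} and Mantovan \cite{Man}, each Newton stratum of a PEL Shimura variety is close to being a product of a local space at $p$ and a global space away from $p$. Scholze conjectured that these decompositions come from a single fiber product over $\Bun_G$, the stack of $G$-bundles on the Fargues--Fontaine curve. Zhang \cite[Theorem 1.3]{Zha} proved the first cases. The purpose of this paper is to give a simpler proof of her theorem.

\subsection{The statement}
Let $(G,X)$ come from a PEL datum of type AC that is unramified at $p$ (Assumption \ref{ass}). Let $\G/\Z_p$ be the resulting reductive model, and put $K_0=\G(\Z_p)$. Let $E$ be the local reflex field, $\F_q$ its residue field, and $\mu$ the inverse of the Hodge cocharacter.

For a sufficiently small $K^p\subset G(\Af^p)$, let $\FS_{K^p}$ be the $p$-adic completion of the integral model of level $K_0K^p$. Let $\Shi^\circ_{K^p}\subset\Shi^*_{K^p}$ be the good reduction locus and the minimal compactification at infinite level at $p$, viewed as diamonds over $\Spd E$. Let $\Gr_\mu/\Spd E$ be the Schubert cell in the $B_{\rm dR}^+$-affine Grassmannian, and let $\Sht/\Spd\CO_E$ be the stack of $\G$-shtukas with one leg bounded by $\mu^{-1}$. Both map to $\Bun_G$. As in \cite{Zha}, all stacks are taken over $\Spd\F_q$.

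\begin{theorem}[Zhang]\label{main}
There are small v-stacks $\Igs^\circ_{K^p}$ and maps
\[\FS_{K^p}^\diamond\xrightarrow{\ \red\ }\Igs^\circ_{K^p}\xrightarrow{\ \bar\pi_{HT}\ }\Bun_G\]
with the following properties.
\begin{enumerate}[leftmargin=0.8cm]
\item (Cartesian diagram) Reduction and the Hodge--Tate period map induce an isomorphism
\[\Shi^\circ_{K^p}\cong\Igs^\circ_{K^p}\times_{\Bun_G}\Gr_\mu.\]
\item (Hecke action) The action of $G(\Af)$ on $\{\Shi^\circ_{K^p}\}$ descends to $\{\Igs^\circ_{K^p}\}$, with $G(\Q_p)$ acting trivially. For every compact open $K_p\subset G(\Q_p)$,
\[\Shi^\circ_{K_pK^p}\cong\Igs^\circ_{K^p}\times_{\Bun_G}[\Gr_\mu/\underline{K_p}].\]
\item (Minimal compactification) Suppose that the boundary of the minimal compactification has codimension at least two. Then there are Hecke equivariant open immersions $\Igs^\circ_{K^p}\subset\Igs^*_{K^p}$ of small v-stacks over $\Bun_G$ such that (1) extends equivariantly to
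\[\Shi^*_{K^p}\cong\Igs^*_{K^p}\times_{\Bun_G}\Gr_\mu.\]
\item (Integral model) Reduction and the universal $\G$-shtuka induce an isomorphism
\[\FS^\diamond_{K^p}\cong\Igs^\circ_{K^p}\times_{\Bun_G}\Sht,\]
whose generic fiber is the isomorphism in (2) for $K_p=K_0$.
\end{enumerate}
\end{theorem}

The statements on the good reduction locus were extended to Hodge type in \cite{DvHKZ}. Kim \cite{Kim} treated the whole open Shimura variety, starting from \cite{Zha}, and abelian type is considered in \cite{DvHKZ2}. For part (3), the only earlier proof we know is the original one. See \cite[Section 1.1]{CHZ} for a recent account of what it requires.

\subsection{Main steps and organization}
Section \ref{sec:shimura} fixes the setup. Sections \ref{sec:bt}--\ref{sec:hecke} prove (4), and then deduce (1) and (2).

The proof in \cite{Zha} goes in the other direction. It starts at rank one points, passes to higher rank by gluing over Milnor squares, and then bounds isogenies uniformly over products of points. For (4) it also proves that the stack of shtukas is quasi-separated, by extending arbitrary shtukas to Breuil--Kisin--Fargues modules. We need none of these steps. In a point of the fiber product, the abelian scheme modulo $\varpi$ already extends the shtuka across $[\varpi]=0$, so one only has to glue (Proposition \ref{glue}). This device comes from the proof of \cite[Theorem 25.1.2]{SW20}. Related squares over products of points appear in \cite[Section 7]{GIZ}.

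The main novelty is the proof of (3). We keep the idea, attributed to Scholze in \cite{Zha}, of recovering the compactification from functions on the good reduction locus. The statement to be proved is the following.

\begin{prop}[Proposition \ref{functions}]
Assume that the boundary has codimension at least two. For every strictly totally disconnected $T\to\Gr_\mu$, restriction is an isomorphism
\[\CO(\Shi^*_{K^p}\times_{\Gr_\mu}T)\cong\CO(\Shi^\circ_{K^p}\times_{\Gr_\mu}T).\]
\end{prop}

In \cite{Zha} this rests on the identification of the Hodge--Tate fibers with partially compactified Igusa varieties \cite{CS24,San}. It also uses the affineness and normality of partially compactified central leaves, and the dimension formula for leaves. We replace all of this by two statements, both proved here.

\begin{prop}[Proposition \ref{hartogs}]
On a normal affinoid, sections of $\CO^+/p$ almost extend, almost uniquely, across a closed subset of codimension at least two in the reduction.
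\end{prop}

\begin{lemma}[Lemma \ref{orbit}]
The prime-to-$p$ Hecke orbit of a classical point of bad reduction accumulates $p$-adically at the boundary.
\end{lemma}

The first is proved in Section \ref{sec:hartogs} and does not involve Shimura varieties. Its core is a theorem of Heitmann \cite{Hei}, whose proof we shorten to less than a page with a generating function. The second is an exercise in $\ell$-adic monodromy. In Section \ref{sec:min} it transfers the codimension bound from the generic fiber to the reductions that we need.

The main results we quote are Serre--Tate theory, Dieudonn\'e theory, Kedlaya's results on vector bundles over $A_{\rm inf}$, the description of shtukas in characteristic zero, the existence of the integral minimal compactification, and the affineness of the Hodge--Tate map. These also underlie \cite{Zha}. In addition we use Grothendieck's finiteness theorem for local cohomology, his monodromy theorem, and the N\'eron--Ogg--Shafarevich criterion. The prime $p=2$ is allowed.

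\section*{Notations and conventions}
\begin{itemize}[leftmargin=0.7cm]
\item We use the language of \cite{Sch17,SW20} and the sign conventions of \cite{Zha}. Dieudonn\'e theory is covariant, normalized so that $\Q_p/\Z_p$ gives the unit object.
\item A \emph{product of points} is $\Spa(R,R^+)$ with $R^+=\prod_iC_i^+$ and $R=R^+[1/\varpi]$. Here the $(C_i,C_i^+)$ are algebraically closed affinoid perfectoid fields of characteristic $p$, and $\varpi$ is a family of pseudo-uniformizers. These spaces form a basis of the v-topology, so maps of v-stacks can be defined and tested on them.
\item ``Almost'' refers to the ideal generated by the $p^\epsilon$, for rational $\epsilon>0$, or to its tilt.
\item The \emph{reduction} of a rigid affinoid $Y$ is $\widetilde Y=\Spec(\CO(Y)^\circ/\CO(Y)^{\circ\circ})$, with specialization map $\spe:Y\to\widetilde Y$. It has the same dimension as $Y$, and its closed points lift to classical points. Finite maps have finite reductions, and $\{|f|=1\}$ has reduction $\{\tilde f\neq0\}$ for power-bounded $f$. See \cite[6.3, 7.1.5, 7.2.6]{BGR}.
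\end{itemize}

\section{Shimura varieties}\label{sec:shimura}

\subsection{PEL setup}
Let $(B,*,V,\psi,h)$ be a PEL datum \cite[Section 5]{Kot} with similitude group $G$. Write $V_{\mathbb C}=V_1\oplus V_0$ for the weight decomposition under the Hodge cocharacter $\mu^{-1}$. We fix $\mathbb C\cong\overline\Q_p$.

\begin{assumption}\label{ass}
Every simple factor of the datum has type A or C. The algebra $B_{\Q_p}$ is a product of matrix algebras over unramified extensions of $\Q_p$. We are given a $*$-stable $\Z_{(p)}$-order $\CO_B$, maximal at $p$, and a self-dual $\CO_B$-lattice in $V$, with $p$-adic completion $\Lambda$.
\end{assumption}

The group $\G$ is the group of $\CO_B$-linear similitudes of $\Lambda$. The field $E$ is unramified, so $\CO_E=W(\F_q)\subset\Zb$.

A \emph{polarized module} over a $\Z_p$-algebra is a triple $(N,L,\psi)$. Here $N$ is a finite projective module with an $\CO_B$-action, $L$ is invertible, and $\psi:N\times N\to L$ is perfect and alternating, with $\psi(bx,y)=\psi(x,b^*y)$. We call it \emph{standard} if it is isomorphic to the base change of $(\Lambda,\Z_p,\psi)$. Thus $\G$-torsors are the polarized modules that are \'etale locally standard.

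Write $\CO_B\otimes\Zb=\prod_\tau M_{n_\tau}(\Zb)$. Over a $\Zb$-algebra, a finite projective module with $\CO_B$-action decomposes as $N=\bigoplus_\tau\Zb^{n_\tau}\otimes N_\tau$. Its \emph{type} is the family of ranks of the $N_\tau$.

\begin{lemma}\label{linear}
\begin{enumerate}[label=(\alph*),leftmargin=0.8cm]
\item Over a $p$-torsion-free local $\Zb$-algebra, a polarized module of the same type as $V$ is standard.
\item A cocharacter of $\G_{\Zb}$ is conjugate to $\mu^{-1}$ if and only if its weights on $\Lambda$ lie in $\{0,1\}$, its similitude weight is $1$, and its weight one space has the type of $V_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The involution permutes the matrix factors. Suppose it exchanges $\tau$ and $\tau'$ (type A). Then $\psi$ identifies $N_{\tau'}$ with $\mathrm{Hom}(N_\tau,L)$ and gives no further structure. Suppose it fixes $\tau$ (type C). Then it is the adjunction for a perfect symmetric form $\beta$ on $\Zb^{n_\tau}$, and $\psi=\beta\otimes\psi_\tau$ on this factor. The form $\psi_\tau$ is perfect and skew-symmetric. It is alternating because $2$ is not a zero divisor.

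A polarized module is therefore a family of free modules and symplectic modules. Over a local ring these are classified by their ranks, which gives (a). A cocharacter as in (b) splits each free module into two summands and each symplectic module into two Lagrangians. Such splittings are also classified by ranks.
\end{proof}

Kottwitz's moduli scheme $S_{K^p}/\CO_E$ classifies tuples $(A,\iota,\lambda,\bar\eta)$. Here $A$ is an abelian scheme up to prime-to-$p$ isogeny, $\iota$ is an $\CO_B$-action, $\lambda$ is a compatible prime-to-$p$ polarization up to a scalar in $\Z_{(p)}^\times$, and $\bar\eta$ is a $K^p$-level structure. One imposes the determinant condition, which over a $\Zb$-algebra says that $\Lie A$ has the type of $V_1$. The scheme $S_{K^p}$ is smooth, of some relative dimension $d$, and its completion is $\FS_{K^p}$. For $K=K_pK^p$ with $K_p\subset K_0$, we write $S_K/E$ for the corresponding cover of its generic fiber.

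\subsection{Minimal compactifications}
The scheme $S_{K^p}$ is dense and open in a normal, flat, projective $\CO_E$-scheme $S^*_{K^p}$. The prime-to-$p$ Hecke maps extend to finite surjections between these schemes \cite[Sections 7.2.4, 7.2.5]{Lan}. The minimal compactification $S^*_K/E$ is the normalization of $S^*_{K^p}\otimes E$ in $S_K$. We have $\Shi^*_{K^p}=\varprojlim_{K_p}S_K^{*,\diamond}$. The good reduction locus $\Shi^\circ_{K^p}$ is the preimage of the generic fiber of $\FS_{K^p}$, a quasi-compact open subspace.

Since $\mu$ is minuscule, $\Gr_\mu$ is the diamond of a flag variety $\Fl/E$.

\begin{theorem}[{\cite[Theorems III.3.18, IV.1.1]{Sch15}, \cite[Section 5]{HJ}}]\label{HT}
The Hodge--Tate period map extends to $\pi:\Shi^*_{K^p}\to\Gr_\mu$. It is equivariant for $G(\Q_p)$ and invariant under the prime-to-$p$ Hecke maps. The space $\Fl_{\Cp}$ has a basis of affinoid opens $U$ with the following properties. The space $\pi^{-1}(U)$ is affinoid perfectoid, and for all small $K_p$ it is the preimage of an affinoid open in $S^{*,\rm an}_{K,\Cp}$.
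\end{theorem}

The opens $U$ are pulled back from rational subsets of the standard affinoids in the Siegel flag variety. Affinoids at finite level are then pulled back along the finite maps to the Siegel compactifications. The references construct $\pi$ over $\Cp$. It descends to $E$ because its Galois conjugates agree on the dense open Shimura variety and $\Fl$ is separated.

\section{\texorpdfstring{$p$}{p}-divisible groups and shtukas}\label{sec:bt}

\subsection{Basic definitions}
Fix a product of points $T=\Spa(R,R^+)$ and an untilt $(R^\sharp,R^{\sharp+})$, in which $p$ need not be invertible. Choose the pseudo-uniformizer $\varpi$ so that $(\varpi^\sharp)^p$ divides $p$. Put
\[\bA=W(R^+),\qquad R_0=R^+/\varpi=R^{\sharp+}/\varpi^\sharp,\qquad \bB=\bA\langle[\varpi]/p\rangle[1/p].\]
The kernel of $\bA\to R^{\sharp+}$ has a generator $\xi\in p+[\varpi]^p\bA$, and $\xi$ is a unit in $\bB$.

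The adic space $\CY=\Spa\bA\setminus\{p=[\varpi]=0\}$ is the union of the two opens
\[\CY_{[0,\infty)}=\{[\varpi]\ne0\},\qquad \CY_{[1,\infty]}=\{|[\varpi]|\le|p|\ne0\}=\Spa\bB.\]
Frobenius maps each of them into itself. A \emph{$\varphi$-module} is a vector bundle or finite projective module $M$ with an isomorphism $\varphi^*M\cong M$. On the intersection $\CY_{[1,\infty)}$, the $\varphi$-modules form the category $\Bun(X_T)$ of vector bundles on the Fargues--Fontaine curve.

A \emph{shtuka} is a vector bundle $\CP$ on $\CY_{[0,\infty)}$ with an identification $\varphi^*\CP[1/\xi]=\CP[1/\xi]$. It is \emph{minuscule} if $\CP\subset\varphi^*\CP\subset\xi^{-1}\CP$. Let $\Min(T)$ be the category of minuscule shtukas. Restriction to $\CY_{[1,\infty)}$ gives a functor $\E:\Min(T)\to\Bun(X_T)$. Minuscule \emph{Breuil--Kisin--Fargues (BKF) modules} are defined in the same way, using finite projective $\bA$-modules.

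\subsection{Dieudonn\'e modules}
Write $\BT$ for the category of $p$-divisible groups and $\Ab$ for that of abelian schemes. Over $R^{\sharp+}$ we take formal abelian schemes for the $\varpi^\sharp$-adic topology. A subscript $\Q$ or $(p)$ means that homomorphisms are tensored with $\Q$ or $\Z_{(p)}$. We use the following results.

\begin{enumerate}[label=(D\arabic*),leftmargin=1.2cm]
\item There is an equivalence $H\mapsto N(H)$ from $\BT(R^{\sharp+})$ to minuscule BKF modules, and $\Lie H\cong\varphi^*N(H)/N(H)$. This is \cite[Theorem 17.5.2]{SW20}, where the module is our $\varphi^*N(H)$.
\item The crystalline Dieudonn\'e functor $D$, from $\BT(R_0)_\Q$ to $\varphi$-modules over $B^+_\cris(R_0)$, is fully faithful \cite[Theorem A]{SW13}.
\item We have $D(H_{R_0})=\varphi^*N(H)\otimes_\bA B^+_\cris(R_0)$. Both functors and this comparison are compatible with base change and Cartier duality \cite[Theorem 17.5.2]{SW20}, \cite[Sections 4.3, 4.6]{AL}.
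\end{enumerate}

There is a natural map $B^+_\cris(R_0)\to\bB$, since $p$ divides $[\varpi]$ in $\bA\langle[\varpi]/p\rangle$. The Frobenius of $\bA$ extends to a map $\bB\to B^+_\cris(R_0)$, since $[\varpi]^p/p\in A_\cris(R_0)$. Both composites are $\varphi$, and $\varphi^*$ is isomorphic to the identity on $\varphi$-modules. So the two rings have equivalent categories of $\varphi$-modules, and we regard $D$ as taking values in $\varphi$-modules over $\bB$. Then (D3) reads $D(H_{R_0})=N(H)\otimes_\bA\bB$.

For $H_0$ over $R_0$, let $\E(H_0)\in\Bun(X_T)$ be the restriction of $D(H_0)$. It does not depend on the untilt. For $H$ over $R^{\sharp+}$, let $\CP(H)$ be the shtuka obtained by restricting $N(H)$. We use the same notation for abelian schemes.

\subsection{Gluing}
The next lemma is known, see \cite{Gle}. We include its deduction from Kedlaya's theorems.

\begin{lemma}\label{bundles}
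Finite projective $\bA$-modules are equivalent to vector bundles on $\CY$.
\end{lemma}
\begin{proof}
Vector bundles on $\CY$ are equivalent to those on the scheme $\Omega=\Spec\bA\setminus V(p,[\varpi])$ \cite[Theorem 3.8]{Ked}. We have $H^0(\Omega,\CO)=\bA$, and $\Omega$ is quasi-affine. It therefore suffices to show that $H^0(\Omega,\mathcal F)$ is finite projective for every vector bundle $\mathcal F$. For a single factor $\bA_i=W(C_i^+)$, with corresponding open $\Omega_i$, this is \cite[Theorem 2.7]{Ked}; see also \cite[Proposition 14.2.6]{SW20}.

Choose a presentation of $\mathcal F^\vee$ by finite free $\CO_\Omega$-modules. Dualizing gives an exact sequence $0\to\mathcal F\to\CO^m\to\CO^n$ that stays exact on each $\Omega_i$. Since $\bA=\prod_i\bA_i$,
\[H^0(\Omega,\mathcal F)=\ker(\bA^m\to\bA^n)=\prod_i\ker(\bA_i^m\to\bA_i^n)=\prod_iH^0(\Omega_i,\mathcal F).\]
This is a product of free $\bA_i$-modules of rank at most $m$, so it is finite projective over $\bA$.
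\end{proof}

In the next statement, morphisms are not required to be invertible.

\begin{prop}\label{glue}
The following functors are equivalences, compatible with duality:
\begin{align*}
\BT(R^{\sharp+})&\longrightarrow\BT(R_0)_\Q\times_{\Bun(X_T)}\Min(T),\\
\Ab(R^{\sharp+})_{(p)}&\longrightarrow\Ab(R_0)_\Q\times_{\Bun(X_T)}\Min(T).
\end{align*}
\end{prop}
\begin{proof}
A minuscule BKF module is a finite projective module $N$ with maps $N\to\varphi^*N$ and $\varphi^*N\to N$ whose two composites are $\xi$. The same description applies to minuscule shtukas. Where $\xi$ is invertible, it describes $\varphi$-modules. By Lemma \ref{bundles}, such data glue along the cover $\CY=\CY_{[1,\infty]}\cup\CY_{[0,\infty)}$. So (D1) gives
\[\BT(R^{\sharp+})\cong\{\varphi\text{-modules over }\bB\}\times_{\Bun(X_T)}\Min(T).\]
By (D2), the target of the first functor is a full subcategory of the right side. By (D3), the equivalence factors through this subcategory. This proves the first claim.

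For the second claim, it remains to see that
\[\Ab(R^{\sharp+})_{(p)}\cong\Ab(R_0)_\Q\times_{\BT(R_0)_\Q}\BT(R^{\sharp+}).\]
The Serre--Tate theorem \cite[Theorem 1.2.1]{Kat}, applied modulo each power of $\varpi^\sharp$, gives this without the subscripts. A rational homomorphism of abelian schemes that is integral on $p$-divisible groups has denominator prime to $p$. This gives full faithfulness. Given a quasi-isogeny $\rho:A_0[p^\infty]\dashrightarrow H_{R_0}$, choose $n$ such that $p^n\rho$ is an isogeny. Then $A_0/\ker(p^n\rho)$ is isogenous to $A_0$ and has $p$-divisible group $H_{R_0}$. This gives essential surjectivity.
\end{proof}

\section{The Igusa stack and the integral model}\label{sec:igusa}

\subsection{Construction of the Igusa stack}
We use the definition of \cite{Zha}.

\begin{defn}
For an affinoid perfectoid $T=\Spa(R,R^+)$ over $\F_q$, let $\Igs^{\rm pre}(T)$ be the following groupoid. Its objects are the tuples in $S_{K^p}(R^+/\varpi)$. Its morphisms are the quasi-isogenies $f$ that respect $\iota$ and $\bar\eta$ and satisfy $f^\vee\lambda'f=c\lambda$, for a locally constant $c$ with values in $\Q^\times$. Let $\Igs^\circ_{K^p}$ be the v-stackification of $\Igs^{\rm pre}$.
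\end{defn}

This does not depend on $\varpi$, because $S_{K^p}$ is smooth and quasi-isogenies lift uniquely along nilpotent thickenings. The v-sheaf $\FS^\diamond_{K^p}$ is the sheafification of the presheaf of untilts together with a map $\Spf R^{\sharp+}\to\FS_{K^p}$. Reduction modulo $\varpi^\sharp$ defines the map $\red$.

\subsection{The period maps}
Let $T$ be a product of points with an untilt over $\CO_E$. Extend the structure map to $\Zb\to R^{\sharp+}$ and lift it to $\bA$, so that types are defined.

We view a $\G$-shtuka as a polarized shtuka $(\CP,\CL,\psi)$. By the Cartan decomposition and Lemma \ref{linear}(b), it is bounded by $\mu^{-1}$ if and only if
\begin{equation}\label{bounded}
\begin{gathered}
\CP\text{ is minuscule},\qquad\varphi^*\CL=\xi^{-1}\CL,\\
\varphi^*\CP/\CP\text{ has the type of }V_1\text{ at every geometric point}.
\end{gathered}
\end{equation}
Here the inclusions of lattices can be checked at geometric points, since an element of $R^\sharp$ that vanishes at all points is zero.

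Let $A$ be a point of $\FS_{K^p}$ over $\Spf R^{\sharp+}$. Then $N=N(A)$ is a polarized module with values in $N(\mu_{p^\infty})$. The module $\varphi^*N/\xi$ is an extension of $\Lie A$ by $N/\xi\varphi^*N$, and the pairing puts these two modules in duality. It does the same for $V_1$ and $V_0$. Hence $\varphi^*N$ has the type of $V$. So does $N$, because $N[1/\xi]=\varphi^*N[1/\xi]$. By Lemma \ref{linear}(a), $N$ is standard over each $W(C_i^+)$, and therefore over $\bA$. Thus $\CP(A)$ is a $\G$-shtuka satisfying \eqref{bounded}. This defines
\[\pi_{\rm crys}:\FS^\diamond_{K^p}\to\Sht.\]

Now let $A_0\in\Igs^{\rm pre}(T)$. By smoothness it lifts to $\Spf R^+$. So $\E(A_0)$, with its pairing valued in $\E(\mu_{p^\infty})$, is a $G$-bundle. A morphism $f$ with multiplier $c$ acts on this $G$-bundle by $(\E(f),c)$. This defines $\bar\pi_{HT}$. By (D3), $\bar\pi_{HT}\circ\red$ is canonically isomorphic to $\E\circ\pi_{\rm crys}$.

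\subsection{A fiber product formula}

\begin{theorem}\label{integral}
The map $\FS^\diamond_{K^p}\to\Igs^\circ_{K^p}\times_{\Bun_G}\Sht$ is an isomorphism.
\end{theorem}
\begin{proof}
Stackification commutes with fiber products. So we fix a product of points $T$ and an untilt over $\CO_E$, and show that
\[\FS_{K^p}(\Spf R^{\sharp+})\longrightarrow\Igs^{\rm pre}(T)\times_{\Bun_G(T)}\Sht(T)\]
is an equivalence. Here the shtukas have their leg at the chosen untilt.

\emph{Full faithfulness.} A morphism between the images of $A$ and $A'$ consists of a quasi-isogeny $f_0$ over $R_0$ and a compatible isomorphism of $\G$-shtukas. The latter is determined by its effect on $\CP(A)$. By Proposition \ref{glue}, the pair comes from a unique prime-to-$p$ quasi-isogeny $f:A\to A'$. Since $f_0$ respects $\iota$ and $\bar\eta$, and respects the polarizations up to a scalar $c$, so does $f$. The scalar $c$ is a unit at $p$, because $f$, $\lambda$ and $\lambda'$ are prime to $p$.

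\emph{Essential surjectivity.} Take $(A_0,\iota_0,\lambda_0,\bar\eta_0)$, a $\G$-shtuka $(\CP,\CL,\psi)$, and an isomorphism of $G$-bundles given by
\[\gamma:\E(\CP)\cong\E(A_0),\qquad\gamma_\CL:\E(\CL)\cong\E(\mu_{p^\infty}).\]
By Proposition \ref{glue}, $\CL=\CP(H)$ for some $H$, and $\gamma_\CL$ comes from a quasi-isogeny $H_{R_0}\dashrightarrow\mu_{p^\infty}$. Both groups have \'etale duals of height one. So this quasi-isogeny is $p^n$ times an isomorphism, with $n$ locally constant, and the isomorphism lifts to $R^{\sharp+}$. We may thus assume that $\CL=\CP(\mu_{p^\infty})$ and $\gamma_\CL=p^n$.

By Proposition \ref{glue} again, the triple $(A_0,\CP,\gamma)$ comes from a formal abelian scheme $A$. The $\CO_B$-action on the triple gives an action $\iota$ on $A$. The pair $(p^{-n}\lambda_0,\psi)$ is an isomorphism from the triple to its dual. It gives a prime-to-$p$ quasi-isogeny $\lambda:A\to A^\vee$.

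Symmetry, positivity and compatibility with $\iota$ can be checked over $R_0$, where they hold for $p^{-n}\lambda_0$. So $\lambda$ is a polarization of the required kind. The level structure $\bar\eta_0$ transports to $A_{R_0}$ and lifts uniquely along nilpotent thickenings. Finally, (D1) and \eqref{bounded} show that $\Lie A$ has the type of $V_1$ over each $C_i^\sharp$, and hence over $R^{\sharp+}=\prod_iC_i^{\sharp+}$. We have found the required point of $\FS_{K^p}$.
\end{proof}

\section{The generic fiber and the Hecke action}\label{sec:hecke}

Over an untilt in characteristic zero, shtukas are equivalent to pairs $(\mathbb T,\Xi)$, where $\mathbb T$ is a $\Z_p$-local system and $\Xi\subset\mathbb T\otimes B_{\rm dR}$ is a $B^+_{\rm dR}$-lattice \cite[Section 2.5]{PR}, \cite[Propositions 12.4.6, 22.6.1]{SW20}. The shtuka is obtained by modifying $\mathbb T\otimes\CO$ by $\Xi$ at the positive Frobenius translates of the leg. Its image under $\E$ is the modification of $\mathbb T\otimes\CO_{X_T}$ by $\Xi$. With $\G$-structure, this identifies the generic fiber of $\Sht$ with $[\Gr_\mu/\underline{K_0}]$, and $\E$ with the Beauville--Laszlo map $BL$. For the shtuka $\CP(H)$, the local system is $T_pH$ and the lattice is given by the Hodge--Tate filtration \cite[Lecture 14]{SW20}.

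\begin{proof}[Proof of Theorem \ref{main}(1), (2) and (4)]
Pull back Theorem \ref{integral} along $\Gr_\mu\to\Sht$. The left side becomes the $K_0$-torsor of trivializations of $T_pA$ over the generic fiber of $\FS_{K^p}$. This is $\Shi^\circ_{K^p}$, and its map to $\Gr_\mu$ is the Hodge--Tate map. This proves (1) and completes (4).

The map $\Shi^\circ_{K^p}\to\Igs^\circ_{K^p}$ is surjective. Indeed, by smoothness an object over $R^+/\varpi$ lifts to the untilt defined by $p-[\varpi]^p$, which lies over $E$. Its Tate module is then trivial on a pro-\'etale cover. By (1), the relation defined by this surjection is the small v-sheaf $\Shi^\circ_{K^p}\times_{\Bun_G}\Gr_\mu$. So $\Igs^\circ_{K^p}$ is small.

The group $G(\Af^p)$ acts on the system $\{\Igs^\circ_{K^p}\}$ through level structures. This commutes with $\red$ and leaves $\bar\pi_{HT}$ unchanged.

An element $g\in G(\Q_p)$ gives isomorphisms $BL(y)\cong BL(gy)$ for $y\in\Gr_\mu$. So $G(\Q_p)$ acts on the fiber product in (1), trivially on the first factor. We must check that this is the Hecke action. Since $\Shi^\circ_{K^p}$ is separated over $\Spd E$, it is enough to check on rank one geometric points.

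Let $(A,\alpha:\Lambda\cong T_pA)$ be such a point, lying over $y$, and let $(A',\alpha')$ be its image under the action just defined. For large $n$, the element $p^ng$ is a morphism $(\Lambda,\Xi_y)\to(\Lambda,\Xi_{gy})$. It therefore gives a morphism of shtukas, which is compatible with multiplication by $p^n$ on $\red(A)=\red(A')$. By Proposition \ref{glue}, the identification of the reductions lifts to a quasi-isogeny $f:A\to A'$ with $V_p(f)\alpha=\alpha'g$. It respects the PEL structure and the $K^p$-level structure, as its reduction does. So $(A',\alpha')$ is isogenous to $(A,\alpha g^{-1})$, which is the Hecke translate. Dividing (1) by $K_p$ completes (2).
\end{proof}

\section{Hartogs' principle modulo \texorpdfstring{$p$}{p}}\label{sec:hartogs}

\subsection{Heitmann's theorem}
The following result is a form of the main theorem of \cite{Hei}; see \cite{Bha} for a much stronger statement. Our proof follows Heitmann's strategy, as explained in dimension three by Roberts \cite{Rob}. A generating function turns his induction into the standard argument for lifting sections along a formal thickening.

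\begin{lemma}\label{heitmann}
Let $R$ be a normal domain, flat and topologically of finite type over $\Z_p$. Let $Z\subset V(p)$ be a closed subset of codimension at least three in $\Spec R$, with complement $\Omega$. Let $\overline R$ be the integral closure of $R$ in an algebraic closure of its fraction field, and let $\overline\Omega\subset\Spec\overline R$ be the preimage of $\Omega$. Then $H^1(\overline\Omega,\CO)$ is almost zero.
\end{lemma}
\begin{proof}
The ring $\overline R$ is the union of the finite normal extensions of $R$, and these satisfy the same hypotheses. So we may assume that $R$ contains $\sigma=p^{1/(p-1)}$ and that the given class $\eta$ lies in $H=H^1(\Omega,\CO)=H^2_Z(R)$. Fix a rational $\epsilon>0$.

The module $H$ is finitely generated. By Grothendieck's finiteness theorem \cite[Expos\'e VIII, Section 2]{SGA2}, which applies to quotients of regular rings, it is enough that
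\[\operatorname{depth}R_{\mathfrak q}+\dim(R/\mathfrak q)_{\mathfrak p}\ge3\quad\text{for all primes }\mathfrak q\subset\mathfrak p\text{ with }\mathfrak q\notin Z,\ \mathfrak p\in Z.\]
If $\mathfrak q$ has height at least two, normality gives depth at least two. Otherwise the sum is the height of $\mathfrak p$. So the condition holds. As $Z\subset V(p)$, a power of $p$ kills $H$.

\emph{Step 1: lifting a section.} Represent $\eta$ by a cocycle $\eta_{\alpha\beta}$ on a cover by nonempty affine opens $\Omega_\alpha$. If $s(k)$ is the sum of the digits of $k$ in base $p$, then
\begin{equation}\label{legendre}
v_p(\sigma^k/k!)=s(k)/(p-1)\ge0.
\end{equation}
So, for a variable $u$, the cocycle $\exp(\sigma\eta_{\alpha\beta}u)$ defines an invertible $\CO_\Omega[u]/u^n$-module $\CL_n$ for every $n\geq1$. The sequences
\[0\to\CO\xrightarrow{u^n}\CL_{n+1}\to\CL_n\to0\]
have connecting maps $\delta_n:H^0(\CL_n)\to H$, and $\delta_{n+1}(ub)=\delta_n(b)$. Their images thus form an increasing chain. This chain is constant from some index $m$ on.

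Since a power of $p$ kills $H$, the sheaf $\CL_{m+1}$ has a section with constant term $p^M$, for some $M$. Let $n>m$ and $b\in H^0(\CL_n)$. Choose $b'\in H^0(\CL_m)$ with $\delta_m(b')=\delta_n(b)$. Then $b-u^{n-m}b'$ lifts to $\CL_{n+1}$ and has the same constant term as $b$. By induction, every $\CL_n$ has a section with constant term $p^M$, for the same $M$.

\emph{Step 2: taking a root.} Choose $r\geq0$ with $\epsilon p^r\ge M+1$, and put $n=p^{r+M+1}$. Our section of $\CL_{n+1}$ consists of polynomials $b_\alpha=\sum_jb_{\alpha,j}u^j$ over $\CO(\Omega_\alpha)$ with
\[b_{\alpha,0}=p^M,\qquad b_\beta\equiv b_\alpha\exp(\sigma\eta_{\alpha\beta}u)\pmod{u^{n+1}}.\]
Let $F_\alpha(t)$ be the coefficient of $u^n$ in $b_\alpha\exp(\sigma tu)$. Then
\[F_\alpha(t)=\sum_{j=0}^nb_{\alpha,j}\frac{\sigma^{n-j}}{(n-j)!}\,t^{n-j},\qquad F_\beta(t)=F_\alpha(t+\eta_{\alpha\beta}).\]

By \eqref{legendre}, the leading coefficient $c=p^M\sigma^n/n!$ divides $p^{M+1}$. If $1\le j\le p^r$, the top $M+1$ digits of $n-j$ equal $p-1$, so $p^{M+1}$ divides the coefficient of $t^{n-j}$. If $j>p^r$, then $p^{M+1}$ divides $p^{\epsilon j}$. In both cases $c$ divides $p^{\epsilon j}$ times the coefficient of $t^{n-j}$. Hence $p^\epsilon$ times any root of $F_\alpha$ is integral over $\CO(\Omega_\alpha)$.

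Fix an index $0$ and a root $t_0$ of $F_0$ in the fraction field of $\overline R$. Then $t_\alpha=t_0-\eta_{0\alpha}$ is a root of $F_\alpha$. So $p^\epsilon\eta_{\alpha\beta}=p^\epsilon t_\alpha-p^\epsilon t_\beta$ is a coboundary on $\overline\Omega$.
\end{proof}

\subsection{Normal affinoids}
For a spatial diamond $Y$ over $\Spd\Cp$, let $\Gamma(Y)$ be the sections of the v-sheaf $\CO^+/p$, formed on untilts and viewed as an almost module. If $Y=\Spa(A,A^+)$ is affinoid perfectoid, then $\Gamma(Y)=A^+/p$ \cite[Proposition 8.8]{Sch17}.

Let $Y^\circ\subset Y$ be a quasi-compact open. We say that $Y$ is \emph{Hartogs} if $\Gamma(Y)\to\Gamma(Y^\circ)$ is an almost isomorphism. A space over $Y$ is always equipped with the preimage of $Y^\circ$.

\begin{lemma}\label{limit}
Let $Y=\varprojlim Y_i$ be a cofiltered limit of spatial diamonds over $\Spd\Cp$, with separated quasi-pro-\'etale transition maps. Then $\Gamma(Y)=\varinjlim\Gamma(Y_i)$. In particular, such a limit of Hartogs spaces is Hartogs.
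\end{lemma}
\begin{proof}
We may assume that there is a final term $Y_0$. Choose v-covers $P\to Y_0$ and $P'\to P\times_{Y_0}P$ by strictly totally disconnected spaces. Their pullbacks $P_i$ and $P_i'$ to $Y_i$ are affinoid perfectoid \cite[Lemma 7.19]{Sch17}, and $\Gamma(Y_i)$ is the equalizer of $\Gamma(P_i)\rightrightarrows\Gamma(P_i')$. For affinoid perfectoids, the ring $A^+/p$ of a limit is the colimit of the corresponding rings. Filtered colimits commute with equalizers, so the claim follows.
\end{proof}

Open immersions and finite maps of rigid spaces are allowed as transition maps, by \cite[Proposition 13.6]{Sch17}.

\begin{prop}\label{hartogs}
Let $Y$ be a normal affinoid of pure dimension $d$ over a finite extension $L\subset\Cp$ of $\Q_p$. Let $Z\subset\widetilde Y$ be closed of dimension at most $d-2$, and put $Y^\circ=\spe^{-1}(\widetilde Y\setminus Z)$. Then $Y_{\Cp}$ is Hartogs.
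\end{prop}
\begin{proof}
After enlarging $L$ and passing to a component, we may assume that $Y$ is geometrically connected. The ring $R=\CO(Y)^\circ$ is a normal domain, finite over $\CO_L\langle t_1,\dots,t_d\rangle$. So $Z$ has codimension at least three in $\Spec R$. Use the notation of Lemma \ref{heitmann}, and embed $R\otimes_{\CO_L}\overline\Z_p$ in $\overline R$.

The $p$-adic completion of $\overline R$ is the ring of integral elements of an affinoid perfectoid space $\overline Y$ over $Y_{\Cp}$. The open $\overline Y^\circ$ is covered by finitely many subsets $\{|f|=1\}$, with $f\in R$ vanishing on $Z$. On such a subset, $\Gamma$ is $(\overline R/p)[1/f]$. Hence
\[\Gamma(\overline Y)=\overline R/p,\qquad\Gamma(\overline Y^\circ)=H^0(\overline\Omega,\CO/p).\]
Normality gives $H^0(\overline\Omega,\CO)=\overline R$. So there is an exact sequence
\[0\to\overline R/p\to H^0(\overline\Omega,\CO/p)\to H^1(\overline\Omega,\CO),\]
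and $\overline Y$ is Hartogs by Lemma \ref{heitmann}.

Let $\Delta$ be the profinite group $\mathrm{Aut}(\overline R/R\otimes\overline\Z_p)$. A geometric point of $Y_{\Cp}$ is a map $R\otimes\overline\Z_p\to C^+$. It extends to $\overline R$ by integrality. Since $R$ is normal, $\Delta$ permutes the extensions transitively. Thus the qcqs maps
\[\overline Y\to Y_{\Cp},\qquad\underline\Delta\times\overline Y\to\overline Y\times_{Y_{\Cp}}\overline Y\]
are surjective on points, and so they are v-covers \cite[Lemma 12.11]{Sch17}. It follows that $\Gamma(Y_{\Cp})$ is the equalizer of $\Gamma(\overline Y)\rightrightarrows\Gamma(\underline\Delta\times\overline Y)$, and likewise over $Y^\circ$. The space $\underline\Delta\times\overline Y$ is Hartogs by Lemma \ref{limit}. Therefore $Y_{\Cp}$ is Hartogs.
\end{proof}

\section{Minimal compactification}\label{sec:min}

\subsection{Hecke orbits of points of bad reduction}
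Let $K=K_pK^p$ with $K_p\subset K_0$. Choose a prime $\ell\ne p$ such that $K$ is the product of a subgroup $K_\ell\subset G(\Q_\ell)$ and a subgroup away from $\ell$.

Let $L/E$ be finite and $z\in S_K(L)$. A lift $\tilde z$ to infinite level at $\ell$ gives a representation $\rho:\mathrm{Gal}(\overline L/L)\to K_\ell$, which is the action on $V_\ell A_z$. By the N\'eron--Ogg--Shafarevich criterion \cite{ST}, $A_z$ has good reduction if and only if $\rho$ is unramified. In that case the PEL structure extends as well \cite[Section 5]{Kot}. So $\rho$ is unramified exactly when $z$ lies over $S_{K^p}(\CO_L)$, that is, in the good reduction locus.

For a Tate curve with parameter $q$, the next proof produces the sequence $q^{\ell^{2n}}\to0$.

\begin{lemma}\label{orbit}
Suppose that $z\in S_K(L)$ is not in the good reduction locus. After a finite extension of $L$, there is a sequence of $G(\Q_\ell)$-Hecke translates $z_n\in S_K(L)$ of $z$ that converges in $S^*_K(L)$ to a boundary point.
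\end{lemma}
\begin{proof}
We use Grothendieck's monodromy theorem \cite[Appendix]{ST}. After enlarging $L$, inertia acts by $\gamma\mapsto\exp(t_\ell(\gamma)N)$, where $t_\ell$ is the tame character and $N\in\Lie G_{\Q_\ell}$ is nilpotent. The image of $\rho$ normalizes the line $\Q_\ell N$. By our hypothesis, $N\ne0$.

The Jacobson--Morozov theorem gives a cocharacter $w$ of $G_{\Q_\ell}$ with $\mathrm{Ad}(w(t))N=t^2N$ that splits the monodromy filtration of $N$ on $V_{\Q_\ell}$. The image of $\rho$ lies in the stabilizer $P$ of this filtration. The map $(t,h)\mapsto w(t)hw(t)^{-1}$ extends to a morphism $\mathbb A^1\times P\to P$. Since $\Z_\ell$ is compact, this morphism sends $\Z_\ell\times P_0$ into $K_\ell$ for some open subgroup $P_0\subset P(\Q_\ell)$. Enlarge $L$ so that $\rho$ takes values in $P_0$.

Now $w(\ell^n)\rho\,w(\ell^{-n})$ takes values in $K_\ell$ for all $n\ge0$. So $\tilde z\,w(\ell^{-n})$ defines a point $z_n\in S_K(L)$. At this point inertia acts by
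\[\gamma\mapsto\exp(\ell^{2n}t_\ell(\gamma)N).\]
As $S^*_K(L)$ is compact, we may pass to a subsequence that converges to a point $z_\infty$.

Suppose that $z_\infty\in S_K(L)$. Take an open normal subgroup of $K_\ell$ and the corresponding finite \'etale cover of $S_K$. For large $n$, inertia acts trivially on its fiber over $z_n$. By Krasner's lemma, the fiber is locally constant on $S_K(L)$ as a Galois set. So inertia also acts trivially on the fiber over $z_\infty$. This holds for every such cover, so $z_\infty$ has good reduction. Good reduction is an open condition, so $z_n$ has good reduction for large $n$. This contradicts $N\ne0$.
\end{proof}

\subsection{Dimension}
From now on we assume that the boundary of $S^*_K$ has dimension at most $d-2$. This does not depend on $K$.

Let $U$ and $K_p$ be as in Theorem \ref{HT}. Over a large enough finite extension $L/E$, the open $U$ is defined, and $\pi^{-1}(U)$ is the preimage of an affinoid open\footnote{A quasi-compact open descends to some finite $L$, so we only need to see that $Y$ becomes affinoid at a finite stage. We have $\CO(Y_{\Cp})=\CO(Y)\widehat\otimes_L\Cp$. A surjection from a Tate algebra onto this ring stays surjective under small perturbations, so after enlarging $L$ we may assume that it is defined over $L$. Applying a continuous $L$-linear projection $\Cp\to L$ shows that $\CO(Y)$ is an affinoid algebra. The map $Y\to\Spa\CO(Y)$ of normal rigid spaces is an isomorphism over $\Cp$, and hence on diamonds. It is then an isomorphism by \cite[Proposition 10.2.3]{SW20}.}
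\[Y=Y_{U,K_p}\subset S^{*,\rm an}_{K,L}.\]
It is normal of pure dimension $d$. Let $Y^\circ$ be its good reduction locus, and let $\partial Y$ be its intersection with the boundary.

For an affine open $\CW$ in the special fiber of $S^*_{K^p}$, let $Y_\CW\subset Y$ be the locus that specializes into $\CW$. It is affinoid, because it is the intersection of $Y$ with the preimage of an affinoid under a finite map. The reductions $\widetilde{Y_\CW}$ glue to a scheme $\mathsf Y$ of finite type over the special fiber of $S^*_{K^p}$, with a map $\spe:Y\to\mathsf Y$. Let $Z\subset\mathsf Y$ be the preimage of the boundary. Then $Y^\circ=\spe^{-1}(\mathsf Y\setminus Z)$.

\begin{prop}\label{codim}
We have $\dim Z\le d-2$.
\end{prop}
\begin{proof}
The reduction of $\partial Y\cap Y_\CW$ is finite over $\widetilde{Y_\CW}$ and has dimension at most $d-2$. So $\spe(\partial Y)$ is closed of dimension at most $d-2$. We show that it contains every closed point of $Z$.

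Such a point is $\spe(z)$ for a classical point $z\notin Y^\circ$, and we may assume that $z\notin\partial Y$. Take $z_n\to z_\infty$ as in Lemma \ref{orbit}, defined over a finite extension $L'/L$. The $z_n$ lie in $Y$ by the Hecke invariance of $\pi$. The set $Y(L')$ is compact, so $z_\infty\in\partial Y$. Since $\spe$ is locally constant on $Y(L')$, we have $\spe(z_n)=\spe(z_\infty)$ for some $n$.

Let $g\in G(\Q_\ell)$ be the element that takes $z$ to $z_n$. Choose an open subgroup $K'_\ell\subset K_\ell\cap gK_\ell g^{-1}$ that is normal in $gK_\ell g^{-1}$, and let $K'$ be the resulting level. Consider the Hecke correspondence
\[S^*_K\xleftarrow{\ a\ }S^*_{K'}\xrightarrow{\ b\ }S^*_K.\]
Here $b$ is the quotient by a finite group $\Delta$, and some point $z'$ satisfies $a(z')=z$ and $b(z')=z_n$. Hecke invariance gives $a^{-1}Y=b^{-1}Y$. Call this space $Y'$. We also have $a^{-1}\partial Y=\partial Y'=b^{-1}\partial Y$.

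The maps $a$ and $b$ lie over finite maps of integral models, so they induce maps $\mathsf Y'\to\mathsf Y$. The group $\Delta$ is transitive on the fibers of $b:\mathsf Y'\to\mathsf Y$, because $\CO(Y_\CW)^\circ$ is the ring of $\Delta$-invariants in $\CO(b^{-1}Y_\CW)^\circ$. We can therefore choose a lift $z'_\infty\in\partial Y'$ of $z_\infty$ along $b$ with $\spe(z'_\infty)=\spe(z')$. Applying $a$ gives
\[\spe(z)=\spe(a(z'_\infty))\in\spe(\partial Y).\qedhere\]
\end{proof}

\subsection{Fibers of the Hodge--Tate map}
For a map $x:T\to\Gr_\mu$, write $\Shi^\circ_x\subset\Shi^*_x$ for the pullbacks of $\Shi^\circ_{K^p}\subset\Shi^*_{K^p}$. Let $\CO^\flat$ be the structure sheaf in characteristic $p$.

\begin{prop}\label{functions}
Let $T$ be strictly totally disconnected. Then $\Shi^*_x$ is affinoid perfectoid and proper over $T$, and $\CO^\flat(\Shi^*_x)\to\CO^\flat(\Shi^\circ_x)$ is an isomorphism of topological rings.
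\end{prop}
\begin{proof}
The diamond $\Shi^*_{K^p}$ is proper over $\Spd E$ and $\Gr_\mu$ is separated, so $\pi$ is proper. Since \'etale covers of $T$ split, $x$ lifts to $\Fl_{\Cp}$. After decomposing $T$ into finitely many open and closed pieces, we may assume that it maps to an open $U$ as in Theorem \ref{HT}. Then $\Shi^*_x$ is the locus in the affinoid perfectoid $\pi^{-1}(U)\times_{\Cp}T^\sharp$ where the two pullbacks of $\CO(U)$ agree. This is an intersection of rational subsets, so it is affinoid perfectoid.

We now show that $\Shi^*_x$ is Hartogs with respect to $\Shi^\circ_x$.

\emph{Finite level.} Let $Y'$ be a finite \'etale cover of some $Y=Y_{U,K_p}$. The part of $Y'$ over $Y_\CW$ is a normal affinoid whose reduction is finite over $\widetilde{Y_\CW}$. By Propositions \ref{codim} and \ref{hartogs}, it is Hartogs over $\Cp$. Intersections of the affine opens $\CW$ are affine, so $Y'_{\Cp}$ is Hartogs by the sheaf property.

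\emph{Geometric points.} Let $y\in\Fl_{\Cp}$ be a point of rank one, with completed residue field $k$. It is the intersection of its neighborhoods. So the fiber of $\pi$ over $\Spd k$ is
\[F=\varprojlim_{U\ni y,\,K_p}(Y_{U,K_p})_{\Cp}.\]
For a finite extension $k'/k$, the finite \'etale cover $F_{k'}\to F$ comes from a finite \'etale cover of some $Y_{U,K_p}$ over a finite extension of $E$ \cite[Proposition 11.23, Lemma 15.6]{Sch17}. By the previous step and Lemma \ref{limit}, $F_{k'}$ is Hartogs. By the same lemma, so is $F_{C_0}$, where $C_0$ is the completed algebraic closure of $k$.

For a qcqs perfectoid space, $\Gamma$ is computed from a finite affinoid cover. It therefore commutes with the flat base change $\CO_{C_0}\to\CO_C$ to a larger algebraically closed field \cite[Proposition 6.18]{Sch12}. It is also unchanged by restriction from $\Spa(C,C^+)$ to $\Spa(C,\CO_C)$, which only alters rings of integral elements. So $\Shi^*_x$ is Hartogs whenever $T$ is a geometric point.

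\emph{General $T$.} Restricting to open and closed subsets of $T$ turns $\Gamma(\Shi^*_x)\to\Gamma(\Shi^\circ_x)$ into a map of sheaves on the profinite set $\pi_0(T)$. By Lemma \ref{limit}, its stalks are the corresponding maps for the connected components of $T$. These components are geometric points, so the map is an almost isomorphism.

Finally, $\CO^+/p=\CO^{\flat+}/p^\flat$, and Frobenius identifies this sheaf with $\CO^{\flat+}/(p^\flat)^{p^n}$ for every $n$. Taking the limit over $n$ shows that $\CO^{\flat+}(\Shi^*_x)\to\CO^{\flat+}(\Shi^\circ_x)$ is an almost isomorphism. Now invert $p^\flat$.
\end{proof}

\subsection{Compactification of the Igusa stack}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Let $T$ be strictly totally disconnected, with two maps $x,x':T\to\Gr_\mu$. We claim that
\begin{equation}\label{extend}
\text{every $T$-morphism }\Shi^\circ_x\to\Shi^*_{x'}\text{ extends uniquely to a $T$-morphism }\Shi^*_x\to\Shi^*_{x'}.
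\end{equation}
The target is affinoid perfectoid and proper over $T$. By the valuative criterion, a $T$-morphism into it is the same as a continuous $\CO^\flat(T)$-algebra map on global functions, with no condition on integral elements. So the claim follows from Proposition \ref{functions}. It also holds if the source and target have different levels away from $p$.

Let $\Bun_{G,\mu}\subset\Bun_G$ be the image of $BL:\Gr_\mu\to\Bun_G$ as a v-stack. Since $\Shi^\circ_{K^p}$ surjects onto $\Igs^\circ_{K^p}$, the map $\bar\pi_{HT}$ factors through $\Bun_{G,\mu}$. By part (1), $\Igs^\circ_{K^p}$ corresponds to a descent datum on $\Shi^\circ_{K^p}$ along the v-cover $\Gr_\mu\to\Bun_{G,\mu}$. This datum attaches to each isomorphism $BL(x)\cong BL(x')$ a $T$-isomorphism $\Shi^\circ_x\cong\Shi^\circ_{x'}$.

By \eqref{extend}, these isomorphisms extend to maps $\Shi^*_x\to\Shi^*_{x'}$. By uniqueness, the extensions are compatible with identities, composition and base change in $T$. Strictly totally disconnected spaces form a basis of the v-topology, so we get a descent datum on $\Shi^*_{K^p}$. Descent for v-sheaves is effective. This gives a $0$-truncated map $\Igs^*_{K^p}\to\Bun_{G,\mu}$ with
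\[\Igs^*_{K^p}\times_{\Bun_G}\Gr_\mu\cong\Shi^*_{K^p}.\]

The stack $\Igs^*_{K^p}$ is small, by the argument used for $\Igs^\circ_{K^p}$. Open immersions and proper maps can be recognized after a v-cover. So $\Igs^\circ_{K^p}$ is open in $\Igs^*_{K^p}$, and the latter is proper over $\Bun_{G,\mu}$.

It remains to treat the Hecke action. On the good reduction locus, part (2) says two things. The prime-to-$p$ Hecke maps commute with the descent data, and $g\in G(\Q_p)$ acts through the descent isomorphism attached to $BL(x)\cong BL(gx)$. By the uniqueness in \eqref{extend}, both statements hold on $\Shi^*_{K^p}$. So the action of $G(\Af)$ descends to $\{\Igs^*_{K^p}\}$, with $G(\Q_p)$ acting trivially.
\end{proof}

\begin{remark}
By Proposition \ref{functions}, the pullback of $\Igs^*_{K^p}$ to a strictly totally disconnected $T\to\Gr_\mu$ is the canonical compactification of the affinization of $\Shi^\circ_x$. So our stack is the one defined in \cite[Section 9]{Zha}.
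\end{remark}

\end{document}
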